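\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16.5cm,24cm}]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\ka}{\mathbb K}
\newcommand{\Ga}{\mathbb G_a}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
\LARGE Smooth Non-Homogeneous Affine Varieties with an Open Orbit
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

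\vspace{10pt}
{\small\noindent ABSTRACT. An affine variety is generically flexible if the group generated by its $\Ga$-actions has an open orbit. On a smooth surface this orbit has finite complement, and Kovalenko showed that the complement can be non-empty. His surfaces have remained the only known smooth varieties on which it is non-empty and contains no divisor. We construct such varieties in every dimension $n\ge4$. They are factorial hypersurfaces, and the complement can have any dimension from $2$ to $n-2$. For $n\ge6$ we also obtain examples diffeomorphic to $\mathbb R^{2n}$. We then prove that every smooth flexible affine variety of dimension at least three is the open orbit of a strictly larger smooth affine variety, and we describe the remaining orbits. In particular, every cylinder $Z\times\A^1$ is the common fixed locus of all $\Ga$-actions on a smooth affine variety whose open orbit is an affine space.\par}

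\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\ka$ of characteristic $0$, and varieties are irreducible. For an affine variety $X$, let $\SAut(X)$ be the normal subgroup of $\Aut(X)$ generated by all $\Ga$-actions. One calls $X$ \emph{generically flexible} if $\SAut(X)$ has an open orbit $O$, \emph{flexible in codimension one} if moreover $X\setminus O$ contains no divisor, and \emph{flexible} if $O=X_{\rm reg}$. We refer to $O$ as \emph{the open orbit} of $X$. It is also an orbit of $\Aut(X)$, and for $\dim X\ge2$ the action on it is infinitely transitive (\cite{AFKKZ}). Thus a smooth generically flexible variety is homogeneous under its automorphism group exactly when it is flexible. For surfaces one has the following classical result.

\begin{thm}\label{Giz} (\cite{Gi}, \cite{Du}; see also \cite{Ko2}, Section 1) A normal affine surface other than $\ka^*\times\A^1$ is generically flexible if and only if it can be completed by a zigzag. In this case the complement of the open orbit is finite.
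\end{thm}

Gizatullin conjectured that this finite set is empty when the surface is smooth. Kovalenko disproved the conjecture in \cite{Ko1} and gave a larger class of counterexamples in \cite{Ko2}. This raises the question of how far a smooth variety with an open orbit can be from being homogeneous in higher dimension.

Gaifullin \cite{Ga} found singular normal varieties of dimension $\ge4$ for which $X\setminus O$ contains a divisor, and Nikitina \cite{Ni} found smooth ones in every dimension $\ge3$. An invariant divisor is never principal, so these varieties are not factorial. The case closer to Gizatullin's setting, in which $X\setminus O$ contains no divisor, has stayed open. Gaifullin, Pal and Perepechko \cite{GPP} point out that Kovalenko's surfaces are the only varieties known to be flexible in codimension one but not flexible, and they ask whether certain products give examples with a complement of large codimension. Our first theorem produces such examples, by a different construction.

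\begin{thm}\label{ThmA}
\begin{itemize}
\item[(1)] For all integers $n,d$ with $2\le d\le n-2$ there is a smooth, factorial, generically flexible hypersurface $X\subseteq\A^{n+1}$ with $X\setminus O\cong(\ka^*)^{d-1}\times\A^1$.
\item[(2)] For every $n\ge6$ the hypersurface
$$v(x_1w_1^5+x_2w_2^5)=w_1+(x_1\cdots x_{n-4})^4+s_1^5+s_2^7$$
in $\A^{n+1}$ is smooth, factorial and generically flexible, and the complement of its open orbit is the subvariety $\{w_1=w_2=0\}$ of codimension two. For $\ka=\C$ this hypersurface is diffeomorphic to $\mathbb R^{2n}$.
\end{itemize}
\end{thm}

Hence neither factoriality nor contractibility forces a smooth variety with an open orbit to be homogeneous. For smooth surfaces either condition does, since it singles out $\A^2$.

Our second theorem determines which affine varieties occur as a proper open orbit. For $e\ge1$ we call a polynomial $f\in\ka[y_1,\dots,y_r]$ \emph{$e$-dominated} if it contains a monomial $y_1^{e_1}\cdots y_r^{e_r}$, with all $e_i\ge e$, which is divisible by every monomial of $f$.

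\begin{thm}\label{ThmB} Let $U$ be a smooth flexible affine variety of dimension $n\ge3$.
\begin{itemize}
\item[(1)] Let $f\in\ka[y_1,\dots,y_{n-1}]$ be $2$-dominated, with zero set $H\subseteq\A^{n-1}$. Then $U$ is the open orbit of a smooth affine variety $X$ with $X\setminus U\cong H\times\A^1$. For $h\in H$, the line $\{h\}\times\A^1$ is an orbit of $\SAut(X)$ if $df(h)\neq0$, and it is fixed pointwise by $\SAut(X)$ if $df(h)=0$.
\item[(2)] $U$ is also the open orbit of a smooth affine variety whose full automorphism group has a fixed point.
\end{itemize}
\end{thm}

\begin{cor}\label{CorB}
\begin{itemize}
\item[(1)] A smooth flexible affine variety is the open orbit of a strictly larger smooth affine variety if and only if its dimension is at least $3$.
\item[(2)] Let $n\ge3$ and let $Z\subseteq\A^{n-2}$ be any closed subset. There is a smooth affine variety $X$ with open orbit $\A^n$ such that the fixed locus of $\SAut(X)$ is isomorphic to $Z\times\A^1$.
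\item[(3)] A variety of dimension $n-1\ge2$ is birational to an $\SAut$-invariant divisor on a smooth generically flexible affine $n$-fold if and only if it is ruled. The divisor can then be taken to be fixed pointwise.
\item[(4)] For every $n\ge3$ there is a smooth affine variety $X$ with open orbit $\A^n$ on which $\Aut(X)$ has infinitely many orbits.
\end{itemize}
\end{cor}

Together the two theorems show that on smooth $n$-folds the complement of the open orbit takes every dimension from $2$ to $n-1$. We do not know whether the dimensions $0$ and $1$ occur for $n\ge3$, and we do not decide whether the products considered in \cite{GPP} are flexible.

Both proofs use a valuation at infinity whose value is raised by every locally nilpotent derivation. The passage to the associated graded ring is Makar-Limanov's method (\cite{ML}, \cite{Fr}). Our reduction to a rigid fibre follows the one used by Gaifullin \cite{Ga} to produce an invariant ideal. The degree estimate in Lemma \ref{Rigid} is related to the Jacobian estimates of Makar-Limanov and of \cite{SU}. The derivations on suspensions come from \cite{KZ} (see also \cite{AKZ}), and the use of first integrals vanishing along a given set comes from \cite{AFKKZ} and \cite{FKZ}. Two ingredients are new. The first is a family of affine modifications in which additive actions can leave the exceptional divisor everywhere outside a small subvariety. The second is a chart at infinity, available on every smooth flexible variety of dimension at least three, into which local models can be glued.

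Section 2 collects the facts on derivations and valuations that we need. Section 3 contains the criterion for an ideal to be invariant. Theorem \ref{ThmA} is proved in Section 4, and Theorem \ref{ThmB} and its corollary in Section 5.

\section{Preliminaries}

\subsection{Locally nilpotent derivations and suspensions}

We abbreviate ``locally nilpotent derivation'' to LND, and call a $\ka$-domain \emph{rigid} if it has no non-zero LND. The following facts are in \cite{Fr}, Chapter 1. Let $\partial\ne0$ be an LND of a $\ka$-domain $B$.
\begin{itemize}
\item The subring $\ker\partial$ is algebraically closed in $B$ and contains every divisor of each of its non-zero elements. In particular it contains all units.
\item If $b$ divides $\partial b$, then $\partial b=0$.
\item If $\varphi\in\ker\partial$, then $\varphi\partial$ is an LND.
\item Inverting the non-zero elements of $\ker\partial$ turns $B$ into a polynomial ring $K[\tau]$ over $K=\Frac(\ker\partial)$.
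\end{itemize}
Let $B=\ka[X]$ and $0\ne h\in B$. If $\partial$ is an LND of $B_h$, then $h^N\partial$ is an LND of $B$ for large $N$, with the same orbits in $\{h\neq0\}$. We use this without further mention.

\begin{lemma}\label{Susp} (cf. \cite{KZ}) Suppose that
$$\ka[X]_h=S[\xi,\eta,z_1,\dots,z_r]/(\xi\eta-g),\qquad g\in S[z_1,\dots,z_r].$$
Consider a fibre of $\{h\ne0\}\to\Spec S$ on which $g$ is a non-constant polynomial in $z$. Then the smooth locus of this fibre lies in a single orbit of $\SAut(X)$.
\end{lemma}

\begin{proof}
Use the LNDs $\xi\partial_{z_j}+g_{z_j}\partial_\eta$ and $\eta\partial_{z_j}+g_{z_j}\partial_\xi$. Inside the fibre, the flows of the first kind are transitive on each set $\{\xi=\alpha\}$ with $\alpha\ne0$, and those of the second kind on each set $\{\eta=\beta\}$ with $\beta\neq0$. Any two such sets $\{\xi=\alpha\}$ and $\{\eta=\beta\}$ meet, because $g$ takes the value $\alpha\beta$. So all points with $(\xi,\eta)\ne(0,0)$ lie in one orbit. At a smooth point with $\xi=\eta=0$ some $g_{z_j}$ is non-zero, and the corresponding flows leave the set $\{\xi=\eta=0\}$.
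\end{proof}

\subsection{Valuations and leading derivations}

Let $B$ be an affine domain. Let $\nu$ be a \emph{divisorial} valuation of $\Frac B$, that is, the order of vanishing along a prime divisor on some normal birational model of $\Spec B$. It may take negative values on $B$. We put
$$\gr B=\bigoplus_{j\in\mathbb Z}\{b\in B\mid\nu(b)\ge j\}/\{b\in B\mid\nu(b)>j\}$$
and call the class of $b\neq0$ in degree $\nu(b)$ its \emph{leading form}. Let $I_\nu\subseteq B$ be the ideal generated by all $b\in B$ with $\nu(b)>0$.

Let $\partial\ne0$ be a derivation of $B$ and let $\pi$ be a uniformizer of $\nu$. The valuation ring is a localization of a finitely generated algebra, so it is preserved by $\pi^N\partial$ for some $N$. Therefore
$$\nu(\partial):=\min\{\nu(\partial b)-\nu(b)\mid 0\ne b\in B\}$$
is an integer. By the quotient rule, the minimum is the same if $b$ runs through $\Frac B$. The derivation $\partial$ induces a non-zero homogeneous derivation of $\gr B$ of degree $\nu(\partial)$, which is locally nilpotent if $\partial$ is. If $\nu(\partial)\geq0$, then $\partial(I_\nu)\subseteq I_\nu$. This proves the following lemma.

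\begin{lemma}\label{Lead} Let $m\ge0$, and suppose that every non-zero homogeneous LND of $\gr B$ has degree at least $m$. Then $\nu(\partial)\ge m$ for every non-zero LND $\partial$ of $B$, and the zero set of $I_\nu$ is invariant under $\SAut(\Spec B)$.
\end{lemma}

\section{Rigid Hypersurfaces and Invariant Ideals}

\subsection{A criterion for rigidity}

\begin{lemma}\label{Rigid} Let $x=(x_1,\dots,x_d)$ and $z=(z_1,\dots,z_r)$ with $r\geq1$. Let
$$\Phi=g(x)+\sum_{i=1}^r p_i(x)z^{\alpha_i}$$
be irreducible, where $g$ is $e$-dominated, the $p_i$ are non-zero, and the exponent vectors $\alpha_1,\dots,\alpha_r\in\mathbb Z_{\ge0}^r$ are linearly independent. Suppose that the $i$-th entry $m_i$ of $\alpha_i$ is positive for each $i$, and that
$$\frac1e+\sum_{i=1}^r\frac1{m_i}\le1 .$$
Then $R=\ka[x,z]/(\Phi)$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $R$ has a non-zero LND. Let $K[\tau]$ be the corresponding localization of $R$, and let $\deg$ be the degree in $\tau$. Denote the images of the $N=d+r$ variables by $\xi_1,\dots,\xi_N$ and those of the partial derivatives of $\Phi$ by $\Phi_1,\dots,\Phi_N$. All $\xi_i$ are non-zero, and $\sigma:=\sum_i\deg\xi_i\ge1$. We claim that
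\begin{equation}\label{Jac}
\deg(\xi_k\Phi_k)\le\sigma-1\qquad\text{for all }k.
\end{equation}

Choose a basis $D_1,\dots,D_{N-2}$ of the $\ka$-derivations of $K$, let these act on $K[\tau]$ through the coefficients, and put $D_{N-1}=\partial/\partial\tau$. The matrix $(D_j\xi_i)$ has size $(N-1)\times N$ and rank $N-1$, and it annihilates the vector $(\Phi_1,\dots,\Phi_N)$. Hence its maximal minors satisfy $\Delta_k=\pm\lambda\Phi_k$ for some non-zero $\lambda\in K(\tau)$, where $\Delta_k$ omits the $k$-th column. Since $K[\tau]$ is a regular localization of $R$, the $\Phi_k$ generate its unit ideal. So $\lambda\in K[\tau]$. No $D_j$ raises the degree and $D_{N-1}$ lowers it, which gives
$$\deg\Phi_k\le\deg\Delta_k\le\sum_{i\ne k}\deg\xi_i-1.$$
This is \eqref{Jac}.

As the $\alpha_i$ are linearly independent, each term $p_iz^{\alpha_i}$ is a linear combination of the elements $z_j\,\partial\Phi/\partial z_j$. So it has degree at most $\sigma-1$, and then so does $g$, because $\Phi=0$ in $R$. The $x_j$ are algebraically independent in $R$. In particular $p_i\ne0$ in $R$, and therefore
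$$m_i\deg z_i\le\sigma-1.$$
Regard $g$ as a polynomial in those $x_j$ which have positive degree, with coefficients in $K$. Its non-zero coefficients stay non-zero in $R$, and one of its monomials is divisible by all the others. Hence $\deg g\ge e\sum_j\deg x_j$. Summing up, we obtain
$$\sigma\le(\sigma-1)\Bigl(\frac1e+\sum_i\frac1{m_i}\Bigr)\le\sigma-1,$$
a contradiction.
\end{proof}

\subsection{Affine modifications with a rigid leading fibre}

Let $u=(u_1,\dots,u_c)$ and $x=(x_1,\dots,x_d)$. Let $\nu$ be the order of vanishing along $\{u=0\}$, a divisorial valuation of $\ka(u,x)$. We identify the leading form of a quotient of polynomials with the quotient of their lowest $u$-homogeneous parts.

\begin{prop}\label{Freeze} Let $F\in\ka[u,x]$ be homogeneous of degree $m\ge1$ in $u$, let $f\in\ka[x]$ be non-constant and coprime to $F$, and let $G\in f+(u_1,\dots,u_c)$. Put
$$B=\ka[u,x,v]/(vF-G)=\ka[u,x][G/F].$$
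\begin{itemize}
\item[(1)] We have $\gr B=\ka[u,x][f/F]$ and $I_\nu=(u_1,\dots,u_c)B$.
\item[(2)] If $\ka[u,x]/(F-f)$ is a rigid domain, then every non-zero homogeneous LND of $\gr B$ has degree at least $m$. In particular $\{u=0\}$ is invariant under $\SAut(\Spec B)$.
\end{itemize}
\end{prop}

\begin{proof}
A common factor of $F$ and $G$ is $u$-homogeneous and so divides $f$. Thus $F$ and $G$ are coprime, and the two descriptions of $B$ agree.

(1) Choose a $u$-graded subspace $W\subseteq\ka[u,x]$ complementary to the ideal $(F)$. Using $Fv=G$ and descending induction on $j$, write a non-zero $b\in B$ as $\sum_{j\ge0}a_jv^j$ with $a_0\in\ka[u,x]$ and $a_j\in W$ for $j\ge1$. Let $\mu=\min_j(\nu(a_j)-jm)$. Consider the sum $\sum\bar a_j(f/F)^j$ over the indices attaining this minimum, where $\bar a_j$ is the leading form of $a_j$. Suppose it is zero. Then its largest index $j$ is positive and $F$ divides $\bar a_jf^j$, hence $\bar a_j$. This is impossible, since $0\neq\bar a_j\in W$. So $\nu(b)=\mu$, and the sum is the leading form of $b$. This determines $\gr B$. If $\mu>0$, then all $a_j$ lie in $(u_1,\dots,u_c)$, which determines $I_\nu$.

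(2) Put $\bar v=f/F$, so that $\gr B=\ka[u,x,\bar v]/(\bar vF-f)$. The generator $\bar v$ has degree $-m$ and the others have non-negative degree. Let $\delta\neq0$ be a homogeneous LND of degree less than $m$. Then $\delta\bar v$ has negative degree, so it is divisible by $\bar v$, and hence $\delta\bar v=0$. Thus $\delta$ induces an LND of
$$\gr B/(\bar v-1)=\ka[u,x]/(F-f).$$
It is non-zero, because $\bar v-1$ divides no non-zero homogeneous element of the graded domain $\gr B$. This contradicts rigidity. The last assertion follows from Lemma \ref{Lead}.
\end{proof}

\section{Complements of Higher Codimension}

\subsection{The hypersurfaces}

Fix $c,d\ge2$ and $m\ge4$, and put $n=c+d$ and $k=\lfloor(c-1)/2\rfloor$. We name the $c$ variables $u$ as
$$a_1,\dots,a_k,\quad b_1,\dots,b_k,\quad w_1,w_2,$$
where $w_1$ and $w_2$ are different variables if $c$ is even and the same variable if $c$ is odd. Put
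$$F_1=\sum_{i=1}^k a_i^{m-1}b_i+w_1^m,\qquad F_2=\sum_{i=1}^k b_i^{m-1}a_i+w_2^m,\qquad F=x_1F_1+x_2F_2 .$$
If $k\ge1$, then $F_1$ is irreducible, being linear in $b_1$ with coprime coefficients. In all cases $F_1$ and $F_2$ are coprime, so $F$ is irreducible. We consider the hypersurface
$$X=\{vF=G\}\subseteq\A^{n+1}$$
for two choices of $G$.

\medskip
\noindent\textbf{Type I.} $G=f=x_1^3x_2^2\cdots x_d^2-1$, where $m$ is not divisible by $5$ and satisfies
$$\frac{2k}{m-1}+\frac{c-2k}{m}\le\frac12 .$$

\noindent\textbf{Type II.} $c=2$, $m=5$, $d\ge4$ and $G=w_1+f$, where
$$f=(x_1\cdots x_{d-2})^4+s_1^5+s_2^7,\qquad s_1=x_{d-1},\quad s_2=x_d.$$

In both cases $Z:=X\cap\{u=0\}$ is isomorphic to $\{f=0\}\times\A^1$ and has codimension $c$ in $X$. In Type I, the set $\{f=0\}$ is a torus of dimension $d-1$.

\begin{lemma}\label{Basic} $X$ is smooth and factorial, and $Z$ is invariant under $\SAut(X)$.
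\end{lemma}

\begin{proof}
At a singular point we would have $F=G=0$ and $v\,dF=dG$. In Type I this gives $vx_1F_1=3$ and $vx_2F_2=2$, contradicting $F=0$. In Type II, evaluating on $w_1\partial_{w_1}+w_2\partial_{w_2}$ gives $w_1=5vF=0$. The coefficients of $dw_1$ on the two sides are then $0$ and $1$. So $X$ is smooth.

The ring $\ka[X]_F=\ka[u,x]_F$ is factorial. By Nagata's criterion it suffices to show that $F$ is prime in $\ka[X]$, that is, that $\ka[u,x]/(F,G)$ is a domain. In Type II we eliminate $w_1$ and obtain the polynomial $x_2w_2^5-x_1f^5$. As a polynomial in $w_2$ it is primitive and Eisenstein at $x_1$, hence irreducible. In Type I, the character $x_1/x_2$ of the torus $\{f=0\}$ equals $\theta^j$ for a primitive character $\theta$, with $j=5$ if $d=2$ and $j=1$ otherwise. We need the irreducibility of $\theta^jF_1+F_2$. It holds because $F_1$ and $F_2$ are coprime and $F_2/F_1$ is not a fifth power.

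The polynomial $F-f$ is irreducible, because its highest $u$-homogeneous part $F$ is. Lemma \ref{Rigid} applies to it. In Type I we take $z=u$ and $e=2$. In Type II we take $z=(w_1,w_2,s_1,s_2)$ and $e=4$, and note that $\frac14+\frac35+\frac17<1$. Now Proposition \ref{Freeze} shows that $Z$ is invariant.
\end{proof}

\subsection{Transitivity outside $Z$}

For $k\geq1$ we shall use the following coordinates on $\{a_i\ne0\}$. Let $u'$ denote the $u$-variables other than $a_i$ and $b_i$. Then $\xi=F_1$ can replace $b_i$ as a coordinate. Write $F_2=g_0+\xi\rho$ with $g_0\in\ka[a_i^{\pm1},u']$, and put $x_1'=x_1+\rho x_2$. Then
\begin{equation}\label{Chart}
\ka[u,x]_{a_i}=\ka[a_i^{\pm1}][\xi,x_1',u',x_2,\dots,x_d],\qquad F=\xi x_1'+x_2g_0 .
\end{equation}
The element $g_0$ is homogeneous, and it is non-zero since $F_1$ and $F_2$ are coprime. So it stays non-zero when $a_i$ is set equal to a non-zero constant. Exchanging $(a,w_1,x_1)$ with $(b,w_2,x_2)$ preserves $F$ and gives similar coordinates on $\{b_i\neq0\}$.

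\begin{lemma}\label{Level} For $\lambda\ne0$, the set $L_\lambda=X\cap\{F=\lambda\}$ lies in a single orbit of $\SAut(X)$.
\end{lemma}

\begin{proof}
Recall that $\ka[X]_F=\ka[u,x]_F$. Let first $k=0$. Then $\ka[X]_{Fw_i}$ is a polynomial ring over $\ka[F^{\pm1},w_i^{\pm1}]$, so each set $L_\lambda\cap\{w_i=\alpha\}$ with $\alpha\ne0$ lies in one orbit. These sets cover $L_\lambda$, and each one with $i=1$ meets each one with $i=2$.

Now let $k\ge1$. By \eqref{Chart}, the set $L_\lambda\cap\{a_i=\alpha\}$ with $\alpha\ne0$ has the equation $\xi x_1'=\lambda-x_2g_0$. It is smooth, and the right-hand side is non-constant. By Lemma \ref{Susp} with $S=\ka[F^{\pm1},a_i^{\pm1}]$, it lies in one orbit. The same holds for $L_\lambda\cap\{b_j=\beta\}$ with $\beta\ne0$, and every set of the first kind meets every set of the second kind. So all points of $L_\lambda$ with $(a,b)\ne0$ lie in one orbit.

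At a point of $L_\lambda$ with $a=b=0$ we may assume by symmetry that $w_1\ne0$, so that $F_1\neq0$ there. The LND $\delta=a_1^{m-1}\partial_{w_1}-mw_1^{m-1}\partial_{b_1}$ kills $F_1$. Hence $F_1\delta-x_2\delta(F_2)\partial_{x_1}$ is an LND which kills $F$. Its flow moves the point into $\{b_1\ne0\}$.
\end{proof}

\begin{lemma}\label{Cross} Let $p\in X\setminus Z$ with $F(p)=0$. Then the orbit of $p$ meets $L_\lambda$ for every $\lambda\neq0$.
\end{lemma}

\begin{proof}
It suffices to find a presentation
\begin{equation}\label{Crit}
\ka[u,x]_h=S[F,z_1,\dots,z_r]\quad\text{with}\quad h(p)\ne0\quad\text{and}\quad\frac{\partial G}{\partial z_j}(p)\ne0\ \text{ for some }j,
\end{equation}
where $F,z_1,\dots,z_r$ are algebraically independent over $S$. Indeed, write $G=g+FG_1$ with $g\in S[z]$, and put $\eta=v-G_1$. On $\{h\neq0\}$ the equation of $X$ becomes $F\eta=g$. The point $p$ is a smooth point of its fibre over $\Spec S$, and $g$ is non-constant on this fibre. So Lemma \ref{Susp} gives the assertion.

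\medskip
\noindent\textbf{Case 1: Type II.} If $w_i(p)\ne0$, take $S=\ka[w_i^{\pm1}]$ and let $z$ consist of all variables except $w_i$ and $x_i$. Then \eqref{Crit} holds unless $dG$ lies in the span of $dF$ and $dw_i$ at $p$.

If $w_1(p)=0$, then $dG$ involves $dw_1$ and $dF$ does not, so $i=2$ works. If $w_2(p)=0$, then $x_1=0$ and $s_1^5+s_2^7=-w_1\ne0$ at $p$. Thus $dG$ involves $ds_1$ or $ds_2$, and $i=1$ works. Finally let $w_1w_2\ne0$ at $p$. Then $dF,dw_1,dw_2$ are independent there, so if both choices failed, $dG$ would be a multiple of $dF$. For a suitable value of $v$ this would give a singular point of $X$.

\medskip
\noindent\textbf{Case 2: Type I with $F_1(p)\ne0$.} Since $G(p)=0$, all $x_j$ are non-zero at $p$. Take $S=\ka[u,x_3,\dots,x_d]_{F_1}$ and $z=x_2$. At $p$ we have $\partial x_1/\partial z=-F_2/F_1=x_1/x_2$, and therefore $\partial G/\partial z=5/x_2\neq0$.

\medskip
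\noindent\textbf{Case 3: Type I with $F_1(p)=0$.} Again all $x_j$ are non-zero at $p$, so $F_2(p)=0$. As $u(p)\neq0$, there is an $i$ with $(a_i,b_i)\ne(0,0)$ at $p$. Let $\alpha$ and $\beta$ be the values of $x_1a_i^{m-2}$ and $x_2b_i^{m-2}$ at $p$.

Suppose that $\alpha\ne0$ and use \eqref{Chart}. At $p$ we have $\xi=g_0=0$ and $\rho=\partial F_2/\partial\xi=(m-1)(b_i/a_i)^{m-2}$. Hence
$$x_1'=x_1\bigl(1+(m-1)\beta/\alpha\bigr)\quad\text{at }p.$$
If this is non-zero, take $S=\ka[a_i^{\pm1},x_1'^{\pm1},u',x_3,\dots,x_d]$ and $z=x_2$, so that $\xi=(F-x_2g_0)/x_1'$. At $p$ we find $\partial\xi/\partial z=0$ and $\partial x_1/\partial z=-\rho$, and so
$$\partial G/\partial z=\bigl(2-3(m-1)\beta/\alpha\bigr)/x_2 .$$
Thus \eqref{Crit} holds if $\alpha\ne0$ and $(m-1)\beta/\alpha\notin\{-1,\frac23\}$. The same computation on $\{b_i\ne0\}$ shows that it holds if $\beta\ne0$ and $(m-1)\alpha/\beta\notin\{-1,\frac32\}$.

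One of these two conditions is satisfied if $\alpha$ or $\beta$ is zero. If both numbers were non-zero and both conditions failed, we would get $(m-1)^2\in\{1,-\frac23,-\frac32\}$, which is false.
\end{proof}

Points $p$ as in Lemma \ref{Cross} exist, since $\{F=0\}$ is a non-empty divisor on $X$ and $Z$ has codimension at least two. By Lemmas \ref{Basic}, \ref{Level} and \ref{Cross}, the set $X\setminus Z$ is an orbit of $\SAut(X)$. This proves Theorem \ref{ThmA} except for its last sentence.

\subsection{Contractibility}

A smooth contractible complex affine variety of dimension $n\ge3$ is diffeomorphic to $\mathbb R^{2n}$, by the theorem of Dimca and Ramanujam (see \cite{Za}). So the following lemma completes the proof of Theorem \ref{ThmA}. The argument is of Thom--Sebastiani type, as in the constructions of contractible hypersurfaces by Dimca and Kaliman surveyed in \cite{Za}.

\begin{lemma} For $\ka=\C$, the hypersurface $X$ of Type II is contractible.
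\end{lemma}

\begin{proof}
Write $X=\{P=s_1^5+s_2^7\}$, where $P=vF-w_1-(x_1\cdots x_{d-2})^4$ is a function on $\C^{n-1}$, and let $\pi:X\to\C^{n-1}$ be the projection. The polynomial $P$ is irreducible, and it has no critical point by the computation in Lemma \ref{Basic}. It is homogeneous of weight $8$ if $x_1,x_2$ have weight $1$, the other $x_j$ weight $0$, the $w_i$ weight $8$, and $v$ weight $-33$. Put $P_0=\{P=0\}$, $P_1=\{P=1\}$ and $\Omega=\C^{n-1}\setminus P_0$.

The map $P:\Omega\to\C^*$ is a fibre bundle with fibre $P_1$ and monodromy $T$ satisfying $T^8=1$. The bundle $\pi^{-1}(\Omega)\to\C^*$ has fibre $P_1\times\Gamma$ and monodromy $T\times T'$, where $\Gamma=\{s_1^5+s_2^7=1\}$. The curve $\Gamma$ is connected and $H_1(\Gamma,\mathbb Z)$ is free. The characteristic polynomial of $T'$ on this group is the $35$th cyclotomic polynomial (\cite{Mi}, Theorem 9.1), and the same is then true of $T'^8$. This polynomial takes the value $1$ at $1$. So $1-T'$ and $1-T'^8$ are invertible over $\mathbb Z$.

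The kernel of the surjection $H_*(P_1\times\Gamma)\to H_*(P_1)$ is $H_{*-1}(P_1)\otimes H_1(\Gamma)$. On it $1-T\otimes T'$ is invertible, because it divides $1-(T\otimes T')^8=1\otimes(1-T'^8)$. The Wang sequences now show that $\pi^{-1}(\Omega)\to\Omega$ is an isomorphism on integral homology.

Choose a tubular neighbourhood $\mathcal N$ of $P_0$ on which $P$ is the fibre coordinate. After radial rescaling in the fibres, $\pi^{-1}(\mathcal N)\to\mathcal N$ becomes the map $P_0\times E\to P_0\times\Delta$ given by $s_1^5+s_2^7$. Here $\Delta$ is the unit disc and $E=\{|s_1^5+s_2^7|<1\}$ is contractible. Let $E^*\subseteq E$ be the preimage of $\Delta^*=\Delta\setminus\{0\}$. The map $E^*\to\Delta^*$ is a homology isomorphism, since $1-T'$ is invertible. By the Mayer--Vietoris sequences for $\Omega$ and $\mathcal N$, the map $\pi$ is a homology isomorphism. Hence $X$ is acyclic.

As $X$ is smooth, $\pi_1(\pi^{-1}(\Omega))$ surjects onto $\pi_1(X)$. The group $\pi_1(\Omega)$ is normally generated by a meridian of $P_0$, and $\pi^{-1}(\Omega)\to\Omega$ is a fibre bundle with connected fibre. So $\pi_1(\pi^{-1}(\Omega))$ is normally generated by loops in $\{p\}\times E^*$, for a fixed $p\in P_0$. These loops contract in $\{p\}\times E$. Thus $X$ is simply connected, and therefore contractible.
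\end{proof}

\section{Varieties with a Prescribed Open Orbit}

Throughout this section $U$ is a smooth flexible affine variety of dimension $n\ge3$, and $A=\ka[U]$. By \cite{AFKKZ}, Theorem 0.1, and quasi-compactness, there are non-zero LNDs $\partial_1,\dots,\partial_r$ of $A$ which span every tangent space of $U$.

\subsection{A chart at infinity}

The assumption $n\ge3$ is essential in the following lemma.

\begin{lemma}\label{Arc} There are an element $t\in A$ and an embedding of $\ka[t]$-algebras $\gamma:A\to\ka((t))$ with dense image and with the following property. For each $i$, there is a finite set $\mathcal F_i\subseteq\ker\partial_i$ of non-zero elements of positive order without a common zero on $U$.
\end{lemma}

\begin{proof}
Composing the flows of the $\partial_i$ gives a dominant morphism $\A^r\to U$, so $A\subseteq\ka[z_1,\dots,z_r]$. Choose non-constant elements $\varphi_i\in\ker\partial_i$. Choose $\zeta_1,\dots,\zeta_r\in\ka[[\tau]]$, algebraically independent over $\ka(\tau)$, such that the top homogeneous part of no $\varphi_i$ vanishes at $\zeta(0)$. The substitution $z_j=\zeta_j/\tau$ embeds $A$ in $\ka((\tau))$, and every $\varphi_i$ has negative order.

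\medskip
\noindent\textbf{Claim.} Let $K\subseteq\ka((\tau))$ be a subalgebra of transcendence degree at least $2$ containing an element $\varphi$ of negative order. Then its closure $\bar K$ is a field.

\medskip
Choose $\psi\in K$ algebraically independent of $\varphi$. The $(N+1)^2$ elements $\varphi^i\psi^j$ with $0\le i,j\le N$ are linearly independent, and their pole orders are bounded linearly in $N$. For large $N$, some non-zero linear combination $\kappa$ therefore has positive order. Elements of $\bar K$ of order $0$ are invertible in $\bar K$, by the geometric series. Applying this to $\varphi^{\ord\kappa}\kappa^{-\ord\varphi}$ shows that $\kappa$ is invertible. Applying it to $a^{\ord\kappa}\kappa^{-\ord a}$ then shows that every non-zero $a\in\bar K$ is invertible. This proves the claim.

\medskip
The claim applies to $A$ and to each $\ker\partial_i$, which has transcendence degree $n-1\ge2$. In particular $\bar A=\ka((t))$ for an element $t\in A$ of smallest positive order.

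Let $q\in U$. The elements of $\ker\partial_i$ vanishing at $q$ form a non-zero ideal, and by the claim its closure contains $1$. So the ideal contains an element $\psi$ with $\ord(1-\psi)>0$, and $1-\psi$ does not vanish at $q$. Finitely many such elements have no common zero.
\end{proof}

We now thicken this formal arc to a divisor. Write $y=(y_1,\dots,y_{n-1})$.

\begin{prop}\label{ChartInf} Let $m\ge1$. There is a smooth affine variety $V$ with an \'etale morphism $(t,y):V\to\A^n$ such that $V_0=\{t=0\}$ maps isomorphically onto $\{0\}\times\A^{n-1}$ and $U^\circ=V\setminus V_0$ is an open subset of $U$. With $\nu=\ord_{V_0}$ and the resulting embedding $\ka[U^\circ]\subseteq\ka[y]((t))$, the following hold.
\begin{itemize}
\item[(a)] $A$ is $t$-adically dense in $\ka[y]((t))$.
\item[(b)] $\nu(\varphi)>0$ for all $\varphi\in\mathcal F_1\cup\dots\cup\mathcal F_r$.
\item[(c)] There are LNDs $\theta_1,\dots,\theta_{n-1}$ of $A$ with $\theta_i(y_j)\equiv\delta_{ij}t^m$ and $\theta_i(t)\equiv0$ modulo $t^{m+1}$.
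\end{itemize}
\end{prop}

\begin{proof}
Extend $\gamma$ to $L=\Frac A$, and put
$$D_i(a)=\gamma(\partial_ia)-\gamma(\partial_it)\,\frac{d\gamma(a)}{dt}\qquad(a\in L).$$
The maps $\gamma\circ\partial_i$ span the space of $\ka$-derivations $L\to\ka((t))$. Hence the $D_i$ span the subspace of $\ka(t)$-derivations, which has dimension $n-1$. After renumbering, $D_1,\dots,D_{n-1}$ is a basis of it. Complete $t$ to a transcendence basis $t,c_1,\dots,c_{n-1}$ by elements of $A$. The matrix $(D_ic_j)$ is invertible. Approximating its inverse by a matrix of Laurent polynomials in $t$ and changing the $c_j$ accordingly, we may assume that
\begin{equation}\label{Norm}
c_j\in A[1/t],\qquad D_i(c_j)\equiv\delta_{ij}\pmod t\qquad(1\le i,j\le n-1).
\end{equation}

Write $L=\ka(t,c)(z)$, and let $Q(t,c,z)$ be the irreducible polynomial relation. Choose a polynomial $h(t,c,z)$, divisible by $t\,Q_z$ but not by $Q$, such that $U^\circ=\{Q=0,\ h\ne0\}$ is an open subset of $U$. Take integers $N\gg M\gg0$. Let $\bar c_j$ and $\bar z$ be the Laurent polynomials obtained by truncating $\gamma(c_j)$ and $\gamma(z)$ modulo $t^N$, and substitute
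$$c_j=\bar c_j+t^Ny_j,\qquad z=\bar z+t^Mw .$$
By Taylor's formula, a fixed polynomial $p(t,c,z)$ becomes congruent to $\gamma(p)$ modulo $t^{M-C}$, where $C$ does not depend on $M$ and $N$. Since $\gamma(Q)=0$, we have more precisely
$$Q\equiv\gamma(Q_z)\,t^Mw\pmod{t^{\min(N,2M)-C}} .$$
Dividing $Q$ and $h$ by suitable powers of $t$ and constants, we therefore obtain $\tilde Q,\tilde h\in\ka[t,y,w]$ with $\tilde Q\equiv w$ and $\tilde h\equiv1$ modulo $t$. Put
$$V=\{\tilde Q=0,\ \tilde h\ne0\}\subseteq\A^{n+1}.$$
Then $V_0=\{t=w=0\}$ and $V\setminus V_0=U^\circ$. The derivative $\tilde Q_w$ vanishes nowhere on $V$, so $(t,y)$ is \'etale. In particular $V$ is smooth and $U^\circ$ is dense in it.

The congruences above also show the following. Given finitely many $a\in\ka[U^\circ]$ and a power of $t$, the expansion of each $a$ in $\ka[y]((t))$ agrees with $\gamma(a)$ modulo that power, provided that $M$ is large. This gives (b).

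It also shows that $A$ contains an element with expansion $t^{-1}(1+O(t))$. So the closure of $A$ contains $t^{-1}$ as well as $t$. It then contains the $c_j$, and hence the $y_j$. This gives (a).

Finally, $\partial_i(y_j)=t^{-N}(\partial_ic_j-\bar c_j'\,\partial_it)$, and by \eqref{Norm} the bracket is congruent to $\delta_{ij}$ modulo $t$. The values $\nu(\partial_it)$ are bounded below independently of $N$. Pick $\varphi_i\in\mathcal F_i$ and rescale it so that its expansion is $t^{e_i}(1+O(t))$, where $e_i=\ord\gamma(\varphi_i)$. We may choose $N$ so that every $e_i$ divides $N+m$. Then the derivations $\theta_i=\varphi_i^{(N+m)/e_i}\partial_i$ satisfy (c).
\end{proof}

Note that $\ka[V]=\{a\in\ka[U^\circ]\mid\nu(a)\ge0\}$. The restriction of $\nu$ to $\ka(t,y)$ is the order in $t$, and leading forms are the lowest terms of the expansions in $t$.

\subsection{Gluing in a local model}

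\begin{df} A \emph{local model} is a smooth affine variety $Y$ with $\ka[t,y]\subseteq\ka[Y]\subseteq\ka[t^{\pm1},y]$ such that $Y_0=\{t=0\}$ is non-empty.
\end{df}

Let $Y$ be a local model and put $V'=V\times_{\A^n}Y$. This is a smooth affine variety with $\ka[V']=\ka[V]\cdot\ka[Y]\subseteq\ka[U^\circ]$. It is the disjoint union of $U^\circ$ and a copy of $Y_0$. Let $X$ be the scheme obtained by gluing $U$ and $V'$ along $U^\circ$. Then $X\setminus U\cong Y_0$ and $\ka[X]=A\cap\ka[V']$.

\begin{prop}\label{Glue}
\begin{itemize}
\item[(1)] $X$ is a smooth affine variety, and $\gr\ka[X]=\gr\ka[Y]$.
\item[(2)] Suppose that $\ka[Y]$ is generated by elements of value at least $-\ell$, where $\ell\geq0$. Then every LND $\partial$ of $A$ with $\nu(\partial)\ge\ell$ preserves $\ka[X]$.
\item[(3)] If $\gr\ka[Y]$ has no non-zero homogeneous LND of negative degree, then $U$ is the open orbit of $X$.
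\end{itemize}
\end{prop}

\begin{proof}
(1) Let $J\subseteq A$ be the ideal of $U\setminus U^\circ$. By Proposition \ref{ChartInf} (a), the closure of $J$ is an ideal of $\ka[y]((t))$. It contains $1$, because $J$ generates the unit ideal of $\ka[U^\circ]$. Choose $e\in J$ with $\nu(1-e)>0$. Then $e\in\ka[X]$ and $e=1$ on $X\setminus U$. The open set $\{e\ne0\}$ is a principal open subset of $V'$, and $\{e\ne1\}$ is a principal open subset of $U$. Both are affine, so $X$ is affine (\cite{Ha}, Exercise II.2.17).

Since $\ka[t,y]$ is dense in $\ka[V]$, the ring $\ka[Y]$ is dense in $\ka[V']$. The ring $\ka[X]$ is also dense in $\ka[V']$. Indeed, any $b\in\ka[V']$ is approximated by elements $a\in A$, and as soon as $\nu(a-b)\ge0$ we have $a-b\in\ka[V]$ and hence $a\in\ka[X]$. So the three rings have the same leading forms.

(2) The derivation $\partial$ preserves $\ka[U^\circ]$. By the assumption on $\nu(\partial)$, it maps $\ka[V]$ and the generators of $\ka[Y]$ into $\ka[V]$. So it preserves $\ka[V']$ as well as $A$.

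(3) By (2) and Proposition \ref{ChartInf} (b), the LNDs $\varphi^N\partial_i$ with $\varphi\in\mathcal F_i$ preserve $\ka[X]$ for large $N$. They span every tangent space of $U$, so $U$ lies in one orbit of $\SAut(X)$. Every element of $\ka[X]$ of positive value vanishes on $X\setminus U$. The elements of $\mathcal F_1$ lie in $\ka[X]$, have positive value, and have no common zero on $U$. Thus $X\setminus U$ is the zero set of $I_\nu$, and it is invariant by (1) and Lemma \ref{Lead}.
\end{proof}

\subsection{The orbits in the complement}

\begin{proof}[Proof of Theorem \ref{ThmB} (1)]
Choose a prime $m>\deg f$ and put
\begin{equation}\label{Model}
Y=\{t^mv=t+f(y)\}\subseteq\A^{n+1}.
\end{equation}
The partial derivative in $v$ of the equation is non-zero for $t\neq0$, and the one in $t$ is non-zero for $t=0$. So $Y$ is a local model, and the underlying set of $Y_0$ is $H\times\A^1$. The polynomial $t^m-f$ is irreducible, and it defines a rigid ring by Lemma \ref{Rigid}. By Proposition \ref{Freeze} with $u=t$ and $F=t^m$, every non-zero homogeneous LND of $\gr\ka[Y]$ has degree at least $m$.

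Take the chart of Proposition \ref{ChartInf} for this $m$. By Proposition \ref{Glue} we obtain a smooth affine variety $X$ with open orbit $U$ and complement $H\times\A^1$.

Let $\partial\neq0$ be an LND of $\ka[X]$. By Lemma \ref{Lead} we have $\partial t=t^{m+1}\eta_0$ and $\partial y_j=t^m\eta_j$ with $\eta_0,\dots,\eta_{n-1}\in\ka[V]$. Differentiating \eqref{Model} gives
$$\partial v=t\eta_0(1-mt^{m-1}v)+\sum_j\eta_j\,\frac{\partial f}{\partial y_j}.$$
Along $X\setminus U$, the field $\partial$ is therefore tangent to the lines $\{h\}\times\A^1$, and it vanishes on those with $df(h)=0$.

Conversely, since $(t,y)$ is \'etale, the derivations $\theta_j$ of Proposition \ref{ChartInf} (c) satisfy $\nu(\theta_j)=m$. They preserve $\ka[X]$ by Proposition \ref{Glue} (2). On $\{h\}\times\A^1$ the function $\theta_j(v)$ is the constant $\partial f/\partial y_j(h)$. So this line is an orbit whenever $df(h)\ne0$.
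\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
(1) Theorem \ref{ThmB} (1) covers the dimensions $\geq3$. The complement of an affine open subset has pure codimension one, so Theorem \ref{Giz} excludes surfaces. The affine line is not a proper open subset of a smooth affine curve.

(2) Embed $Z$ in the hyperplane $\{y_1=0\}\subseteq\A^{n-1}$ and let $I$ be its ideal. For large $e$, the polynomials in $I^2$ of degree at most $e$ in each variable have $Z$ as their common zero set. They include $(y_1\cdots y_{n-1})^e$, so a general one $f$ is $2$-dominated. By Bertini's theorem, $\{f=0,\ df=0\}=Z$. Apply Theorem \ref{ThmB} (1) with $U=\A^n$.

(3) Let $C$ be a variety of dimension $n-2$. It is birational to a hypersurface $\{P=0\}\subseteq\A^{n-1}$ with $P$ irreducible. In general affine coordinates we have $P(0)\ne0$ and $e_j=\deg_{y_j}P\ge1$ for all $j$. The polynomial
$$p=y_1^{e_1}\cdots y_{n-1}^{e_{n-1}}\,P(1/y_1,\dots,1/y_{n-1})$$
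is irreducible and $1$-dominated, and its zero set $H$ is birational to $C$. Theorem \ref{ThmB} (1) with $f=p^2$ gives a divisor birational to $C\times\A^1$ which is fixed pointwise by $\SAut(X)$.

Conversely, let $D$ be an invariant prime divisor, and let $\partial\ne0$ be an LND. The function field is $K(\tau)$ with $K=\Frac(\ker\partial)$. The ideal of $D$ is $\partial$-stable, so it contains a non-zero element of $\ker\partial$. Thus $\ord_D$ is non-trivial on $K$, and the residue field of its restriction has transcendence degree at most $n-2$. Hence $\ka(D)$ is transcendental over that residue field. By the ruled residue theorem \cite{Oh}, it is a simple transcendental extension of a finite extension of it. So $D$ is ruled.

(4) In the construction of (3), take $U=\A^n$ and $C$ of general type. Then $H$ is not uniruled, so $\Aut(X)$ permutes the lines $\{h\}\times\A^1$. It acts on $H$ through the group of birational self-maps of $H$, which is finite. Hence it has infinitely many orbits.
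\end{proof}

\subsection{A fixed point of the full automorphism group}

Automorphisms outside $\SAut(X)$ might translate the fixed lines found above. To obtain a fixed point of $\Aut(X)$, we use a local model whose special fibre has a distinguished point.

\begin{proof}[Proof of Theorem \ref{ThmB} (2)]
Let $Y'$ be the hypersurface \eqref{Model} for
$$f=\prod_{j=1}^{n-1}y_j(y_j-1),\qquad m=2(n-1).$$
It contains the smooth divisor $D=\{t=y_1=0\}$, with coordinates $y_2,\dots,y_{n-1},v$. Since $t(1-t^{m-1}v)=-f$, the function $y_1$ is an equation of $D$ near $\{t=0\}$. Put
$$g=y_2+v^2+y_3^2+\dots+y_{n-1}^2 .$$
Blow up the smooth subvariety $D\cap\{g=0\}$ of $Y'$ and remove the strict transform of $D$. The result $Y$ is smooth and affine over $Y'$, and near $\{t=0\}$ it is given by $y_1w=g$ with a new variable $w$. So $Y$ is a local model, with
$$Y_0=\{(y,v,w)\mid f(y)=0,\ y_1w=g\}.$$

There is one irreducible component of $Y_0$ over each of the hyperplanes $\{y_j=0\}$ and $\{y_j=1\}$, and it dominates that hyperplane. The component over $\{y_2=0\}$ is the quadric cone $y_1w=v^2+y_3^2+\dots+y_{n-1}^2$, which has exactly one singular point. All other components are smooth. So this point is fixed by every automorphism of $Y_0$. By Proposition \ref{Glue} (3), it remains to show that $R=\gr\ka[Y]$ has no non-zero homogeneous LND $\delta$ of negative degree.

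We have $\ka[t,y,f/t^m]\subseteq R\subseteq\ka[t^{\pm1},y]$. Moreover,
\begin{equation}\label{Neg}
p(y)\,t^{-j}\in R\ \text{ with }\ j>0\quad\Longrightarrow\quad f\mid p .
\end{equation}
Indeed, let $b\in\ka[Y]$ have this leading form. The polynomial $t^jb$ vanishes on $Y_0$ and is congruent to $p$ modulo $t$. So $p$ vanishes on all the hyperplanes above.

Suppose first that $\delta t\ne0$. The graded subring $\ker\delta$ then has no non-zero element of positive degree, since such an element is divisible by $t$. If it had none of negative degree either, it would be an algebraically closed subring of $\ka[y]$ of transcendence degree $n-1$, hence equal to $\ka[y]$. It would then contain $f$ and its divisor $t$. So $\ker\delta$ contains a non-zero element $p(y)t^{-j}$ with $j>0$.

Pass to the localization $K[\tau]$ of $R$ defined by $\delta$, and let $\deg$ be the degree in $\tau$. In this ring $t^m$ divides $f$, and by \eqref{Neg} $f$ divides $t^j$. Put $\mu=\max_i\deg y_i$, which is positive because $\deg t>0$. The number of distinct roots of $f\in K[\tau]$ in an algebraic closure of $K$ is at most
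$$\deg t\le(\deg f)/m\le\mu.$$
But if $\deg y_i=\mu$, then $y_i(y_i-1)$ has at least $\mu+1$ distinct roots, since $dy_i/d\tau$ has degree $\mu-1$. This is a contradiction.

Hence $\delta t=0$, and $\delta=t^{\deg\delta}\delta_0$ for an LND $\delta_0$ of $\ka[y]$. The element $\delta(f/t^m)$ has negative degree, so $f$ divides $\delta_0f$ by \eqref{Neg}. Thus $\delta_0$ kills $f$ and all its divisors $y_j$, and $\delta=0$.
\end{proof}

We end with the smallest example of Section 4.

\begin{ex} For $c=d=2$ and $m=4$, Type I is the smooth factorial fourfold
$$X=\{v(x_1w_1^4+x_2w_2^4)=x_1^3x_2^2-1\}\subseteq\A^5 .$$
Every automorphism of $X$ preserves the surface $\{w_1=w_2=0\}\cong\ka^*\times\A^1$, and $\Aut(X)$ acts infinitely transitively on its complement.
\end{ex}

\end{document}
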